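\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short algebraic proof that high convolution powers are (FRS)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi:X\to V$ be a morphism from a smooth variety to a finite dimensional vector space in characteristic zero, and suppose that no geometric component of $X$ is mapped into a proper affine subspace. Glazer and Hendel proved that, for large $n$, the map $(x_1,\dots,x_n)\mapsto\varphi(x_1)+\dots+\varphi(x_n)$ is flat and its geometric fibers are reduced with rational singularities. Their proof and its later simplifications pass through measures over local fields. We give a direct proof, which verifies Kempf's criterion by applying the pigeonhole principle to the derivatives of a Jacobian minor. The same argument covers families of morphisms and arbitrary connected algebraic groups.
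\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A sum of independent random variables tends to have a more regular distribution than its summands. The following construction, suggested by Aizenbud and Avni and studied by Glazer and Hendel \cite{GH19}, is the counterpart of such a sum for morphisms. Throughout, $K$ is a field of characteristic zero and $V=\mathbb A^m_K$.

\begin{defn}
The \emph{convolution} of morphisms $\varphi_i:X_i\to V$, $1\le i\le n$, is
\[
\varphi_1*\dots*\varphi_n:X_1\times\dots\times X_n\to V,\qquad (x_1,\dots,x_n)\mapsto\varphi_1(x_1)+\dots+\varphi_n(x_n).
\]
When every $\varphi_i$ equals $\varphi$, it is denoted by $\varphi^n$.
\end{defn}

Convolution need not remove the singularities of the fibers, but it makes them milder. The reason can be seen in the simplest case.

\begin{example}\label{ex:fermat}
Let $\varphi(t)=t^e$ with $e\ge2$, and let $n\ge3$. The zero fiber of $\varphi^n$ is the cone $Z=\{t_1^e+\dots+t_n^e=0\}$. It is normal, and its canonical sheaf is generated by
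\[
\sigma=\frac{dt_2\wedge\dots\wedge dt_n}{t_1^{e-1}}.
\]
Blowing up the origin resolves $Z$. Along the exceptional divisor, the denominator vanishes to order $e-1$ and the numerator to order $n-2$. Hence $\sigma$ acquires no pole, which means that $Z$ has rational singularities, exactly when $n\ge e+1$.
\end{example}

Here one factor accounts for the denominator, while all the others contribute to the numerator. We will see that the same happens in general. The property to be established was introduced in \cite{AA16}.

\begin{defn}
A morphism of smooth $K$-varieties is \emph{(FRS)} if it is flat and its geometric fibers are reduced with rational singularities.
\end{defn}

\subsection{Main results}

Our purpose is to give a short proof of the following theorem.

\begin{thm}[{Glazer--Hendel, \cite[Theorem 1.7]{GH19}}]\label{thm:main}
Let $X$ be a smooth $K$-variety and let $\varphi:X\to V$ be a morphism which maps no irreducible component of $X_{\overline K}$ into a proper affine subspace of $V_{\overline K}$. Then $\varphi^n$ is (FRS) for all sufficiently large $n$.
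\end{thm}

We deduce it from a quantitative statement, which involves the following invariant.

\begin{defn}
Let $\varphi:X\to V$ be a morphism with $X$ smooth. Its \emph{Jacobian ideal} $\mathcal J_\varphi\subseteq\mathcal O_X$ is generated by the $m\times m$ minors of $d\varphi$. We write $\delta(\varphi)\in\mathbb Z_{\ge0}\cup\{\infty\}$ for the supremum of the orders of vanishing of $\mathcal J_\varphi$ at the geometric points of $X$. As in \cite{GH19}, $\varphi$ is called \emph{strongly dominant} if every irreducible component of $X_{\overline K}$ has dense image.
\end{defn}

The number $\delta(\varphi)$ is finite exactly when $\varphi$ is strongly dominant (Lemma \ref{lem:delta}).

\begin{thm}\label{thm:effective}
Let $\varphi_i:X_i\to V$, $1\le i\le n$, be morphisms from smooth $K$-varieties, and let $D\ge1$ be an integer. If $\delta(\varphi_i)\le D$ for at least $\max\{m,D\}+2$ indices $i$, then $\varphi_1*\dots*\varphi_n$ is (FRS).
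\end{thm}

For $m=1$ the number $D+2$ cannot be lowered, as the map $t\mapsto t^{D+1}$ shows. Since $\delta$ is easily bounded in families, we also recover the uniform version of Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.9]{GH19}}]\label{thm:family}
Let $Y$ be a $K$-variety, $\widetilde X$ a $Y$-scheme of finite type, and $\widetilde\varphi:\widetilde X\to V\times Y$ a $Y$-morphism. Let $Y'$ be the set of $y\in Y$ for which $\widetilde X_y$ is smooth and $\widetilde\varphi_y$ is strongly dominant. Then:
\begin{enumerate}
\item $Y'$ is constructible.
\item There is an $N$ such that $\widetilde\varphi_{y_1}*\dots*\widetilde\varphi_{y_n}$ is (FRS) whenever $n>N$ and $y_1,\dots,y_n\in Y'(K)$.
\end{enumerate}
\end{thm}

\subsection{A brief discussion of earlier proofs}

The proofs of Theorem \ref{thm:main} known to us all use the analytic criterion of Aizenbud and Avni \cite[Theorem 3.4]{AA16} or its Archimedean analogue. This criterion expresses the (FRS) property through the densities of pushforward measures over local fields. It has been verified in three ways.
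\begin{enumerate}
\item \textbf{By Fourier decay.} The original proof \cite{GH19} reduces to $K=\mathbb Q$. It then uses motivic integration and cell decomposition to bound $p$-adic Fourier transforms uniformly in $p$.
\item \textbf{By integrability of motivic functions.} In \cite{GH21}, the densities are shown to be in $L^{1+\epsilon}$ with $\epsilon$ independent of $p$, and Young's inequality is applied. This works for every connected algebraic group.
\item \textbf{By the Jacobian ideal.} Glazer, Hendel and Sodin \cite[Theorem 1.1]{GHS} bound $\epsilon$ from below in terms of the log canonical threshold of $\mathcal J_\varphi$, without motivic integration. Young's inequality and the analytic criterion then show that, for a strongly dominant $\varphi$ over a number field, $\varphi^n$ is (FRS) when $n\ge\lfloor1/\operatorname{lct}(\mathcal J_\varphi)\rfloor+2$ \cite[Corollary 1.9]{GHS}.
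\end{enumerate}

The third proof is the shortest of these and the closest to ours. The idea that $\mathcal J_\varphi$ controls the number of convolutions is due to \cite{GHS}. Their bound is at least as good as ours, by the classical inequality $\operatorname{lct}\ge1/\operatorname{mult}$ (see \cite[Section 8]{Kol97}). Our contribution is to remove the analysis: the integrability estimate, Young's inequality and the analytic criterion are all replaced by the computation in Subsection \ref{subsec:poles}. Besides textbook algebraic geometry, we need only a resolution of the fiber, as in the definition of rational singularities, and Kempf's criterion. Both already underlie the analytic criterion.

Some of the individual steps are not new. The dimension count in Subsection \ref{subsec:normal} reproves a part of \cite[Theorem B]{GH21}. Lemma \ref{lem:log} is the standard fact that logarithmic forms have at most simple poles. Our use of successive derivatives is a valuative form of the inequality $\operatorname{lct}\ge1/\operatorname{mult}$. For hypersurfaces, an exact criterion for rational singularities in terms of the Jacobian ideal is given in \cite{CKM}.

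\subsection{Sketch of the proof and structure of the paper}

Section \ref{sec:prelim} recalls Kempf's criterion and the adjunction formula. In Section \ref{sec:reduction} we group the factors of $\varphi^n$ into blocks of size $m$, which reduces Theorem \ref{thm:main} to Theorem \ref{thm:effective}.

The latter is proved in Section \ref{sec:proof}. A fiber of the convolution is a normal complete intersection, so it suffices to show that a generator $\sigma$ of its canonical sheaf has no pole along any prime divisor $E$ of a resolution. One can write $\sigma$ as a fraction whose denominator is a Jacobian minor of a single factor, and one is free to choose the factor. We choose the one whose minor has the least order $a$ along $E$. Every other factor with $\delta\le D$ then contributes at least $a/D$ to the order of the numerator, up to a total loss of $1$. Thus $D+1$ further factors cancel the pole.

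Section \ref{sec:uniform}, which is not needed for Theorem \ref{thm:main}, treats families and algebraic groups.

\subsection{Conventions}

\begin{itemize}
\item Varieties are reduced and of finite type, and may be reducible. Fibers are scheme theoretic.
\item The order of vanishing of an ideal at a point is the least order of its germs. The zero function and the zero form have order $\infty$.
\item Functions and forms keep their names when they are pulled back.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates}\label{subsec:coords}

\emph{Coordinates} on a smooth variety are regular functions $t_1,\dots,t_q$ whose differentials form a basis of $\Omega^1$. They exist Zariski locally. The dual derivations $\partial/\partial t_j$ act as the usual partial derivatives on the power series expansion at any geometric point $x$. Since the characteristic is zero, a regular function $f$ vanishes to order at most $D$ at $x$ if and only if $\partial^\alpha f(x)\ne0$ for some multi-index $\alpha$ with $|\alpha|\le D$.

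\subsection{Rational singularities of complete intersections}\label{subsec:kempf}

In this subsection $K$ is algebraically closed. A variety $Z$ has \emph{rational singularities} if $\mathcal O_Z\to R\pi_*\mathcal O_{\widetilde Z}$ is a quasi-isomorphism for one, equivalently every, resolution $\pi:\widetilde Z\to Z$. For normal $Z$, the canonical sheaf $\omega_Z$ is the direct image of the sheaf of top forms on the smooth locus $Z^{\mathrm{sm}}$.

\begin{thm}[{Kempf, \cite[p.~50]{KKMS73}; see also \cite[Section 5.1]{KM98}}]\label{thm:kempf}
Let $Z$ be a normal variety and $\pi:\widetilde Z\to Z$ a resolution. Then $Z$ has rational singularities if and only if $Z$ is Cohen--Macaulay and $\pi_*\omega_{\widetilde Z}=\omega_Z$.
\end{thm}

Let $W$ be a smooth irreducible variety with a set $T$ of coordinates. Let $Z\subseteq W$ be a subscheme of pure codimension $m$, defined by equations $F_1=\dots=F_m=0$, and assume that $Z$ is smooth in codimension one. Then $Z$ is Cohen--Macaulay and normal \cite[II.8.23]{Har77}.

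By adjunction \cite[II.8.20]{Har77}, the rule $dF_1\wedge\dots\wedge dF_m\wedge\sigma=\bigwedge_{t\in T}dt$ defines a nowhere vanishing top form $\sigma$ on $Z^{\mathrm{sm}}$. Explicitly, if $B\subseteq T$ has $m$ elements and $J_B$ is the minor of $(\partial F_j/\partial t)$ in the columns $t\in B$, then
\begin{equation}\label{eq:sigma}
\sigma=\pm\frac1{J_B}\bigwedge_{t\in T\setminus B}dt\qquad\text{on }Z\cap\{J_B\ne0\}.
\end{equation}
Normality gives $\omega_Z=\mathcal O_Z\,\sigma$. By Theorem \ref{thm:kempf}, \emph{$Z$ has rational singularities as soon as $\sigma$ has no pole on a resolution $\widetilde Z$.}

\subsection{Orders of forms along a divisor}

\begin{lem}\label{lem:log}
Let $E$ be a prime divisor on a smooth irreducible variety of dimension $q$, and let $v$ denote the order along $E$ of functions and of top forms. If $g_1,\dots,g_k$ are regular functions and $\theta$ is a regular $(q-k)$-form, then
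\[
v(dg_1\wedge\dots\wedge dg_k\wedge\theta)\ge v(g_1)+\dots+v(g_k)-1.
\]
\end{lem}

\begin{proof}
We may assume that no $g_j$ is zero. At the generic point of $E$, write $g_j=u_jz^{v(g_j)}$, where $z$ is a uniformizer and $u_j$ is a unit. Then
\[
dg_j=g_j\Bigl(v(g_j)\frac{dz}{z}+\frac{du_j}{u_j}\Bigr),
\]
and $dz/z$ occurs at most once in each nonzero term of the expanded wedge product.
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:effective}}\label{sec:reduction}

\begin{lem}\label{lem:dominant}
If $\varphi$ is as in Theorem \ref{thm:main}, then $\varphi^m$ is strongly dominant.
\end{lem}

\begin{proof}
We work over $\overline K$. Let $C$ be a component of $X$. The images of the differentials $d\varphi_x$, $x\in C$, span $V$. Otherwise some nonzero linear form $\ell$ would satisfy $d(\ell\circ\varphi)=0$ on $C$, so $\ell\circ\varphi$ would be constant on $C$, against the hypothesis.

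Given components $C_1,\dots,C_m$, we can therefore choose, one after another, points $x_j\in C_j$ and vectors $w_j\in\operatorname{im}d\varphi_{x_j}$ outside the span of $w_1,\dots,w_{j-1}$. The differential of $\varphi^m$ at $(x_1,\dots,x_m)$ is then surjective, so $\varphi^m$ is dominant on $C_1\times\dots\times C_m$.
\end{proof}

\begin{lem}\label{lem:delta}
A morphism $\varphi:X\to V$ with $X$ smooth is strongly dominant if and only if $\delta(\varphi)<\infty$.
\end{lem}

\begin{proof}
Passing to a finite open cover, we may assume that $X$ is affine and has coordinates. Let $I_s$ be the ideal generated by the derivatives of order at most $s$ of the $m\times m$ minors of $d\varphi$. By Subsection \ref{subsec:coords}, its zeros are the geometric points at which $\mathcal J_\varphi$ has order greater than $s$. The chain $I_0\subseteq I_1\subseteq\cdots$ stabilizes, say at $I_D$. Hence the order of $\mathcal J_\varphi$ at a geometric point $x$ is either at most $D$ or infinite.

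The order is infinite if and only if all the minors vanish identically on the geometric component through $x$. By generic smoothness, this happens if and only if $\varphi$ is not dominant on that component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:effective}]
The case $m=0$ is trivial. For $m\ge1$, the two lemmas show that $D=\max\{1,\delta(\varphi^m)\}$ is finite. Put $r=\max\{m,D\}+2$. If $n\ge mr$, then $\varphi^n$ is the convolution of $r$ copies of $\varphi^m$ and $n-mr$ copies of $\varphi$, so it is (FRS).
\end{proof}

\section{Proof of Theorem \ref{thm:effective}}\label{sec:proof}

\subsection{The local setting}\label{subsec:local}

Put $r=\max\{m,D\}+2$, and number the factors so that $\delta(\varphi_i)\le D$ for $i\le r$. Write $W=X_1\times\dots\times X_n$ and $\Phi=\varphi_1*\dots*\varphi_n$.

The hypothesis is preserved by field extensions, and flatness descends along them. So we may assume that $K$ is algebraically closed, and consider only fibers over $K$-points. Fix $x=(x_1,\dots,x_n)\in W(K)$ and let $Z=\Phi^{-1}(\Phi(x))$. We must show that $\Phi$ is flat at $x$, and that near $x$ the scheme $Z$ is reduced with rational singularities.

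Shrink each $X_i$ around $x_i$ so that it is affine, irreducible and has coordinates. For $i\le r$, choose an $m\times m$ minor $J_i\in\mathcal O(X_i)$ of the Jacobian matrix of $\varphi_i$ which vanishes to order at most $D$ at $x_i$. After shrinking $X_i$ again,
\begin{equation}\label{eq:unit}
\text{some derivative of $J_i$ of order at most $D$ is invertible on $X_i$.}
\end{equation}
The coordinates of all the $X_i$ together form a set $T$ of coordinates on $W$. The Jacobian matrix of $\Phi$ consists of the Jacobian matrices of the $\varphi_i$ placed side by side. Hence, for $i\le r$,
\begin{equation}\label{eq:minor}
\text{$J_i$ is the minor of $d\Phi$ given by a set $B_i$ of $m$ coordinates of $X_i$.}
\end{equation}

\subsection{Flatness and normality}\label{subsec:normal}

By \eqref{eq:minor}, $\Phi$ is smooth outside $S=\{J_1=\dots=J_r=0\}$. The $J_i$ are nonzero functions on different factors, so $S$ has codimension at least $r\ge m+2$ in $W$.

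Since $Z$ is defined by $m$ equations, each of its components has codimension at most $m$. Each component therefore meets $W\setminus S$, and so has codimension exactly $m$. As $W$ and $V$ are smooth, it follows that $\Phi$ is flat at $x$ \cite[Theorem 23.1]{Mat86}. Moreover, $Z$ is smooth outside $Z\cap S$, which has codimension at least $2$ in $Z$. Thus Subsection \ref{subsec:kempf} applies to $Z$. In particular $Z$ is normal, hence reduced.

\subsection{The canonical form has no poles}\label{subsec:poles}

Let $\widetilde Z\to Z$ be a resolution and let $E\subset\widetilde Z$ be a prime divisor. We pull functions and forms back to the component of $\widetilde Z$ containing $E$, and write $v$ for the order along $E$. It remains to prove that $v(\sigma)\ge0$.

Let $a=\min_{i\le r}v(J_i)$. This is finite, because no component of $Z$ lies in $S$. Renumber the factors so that $a=v(J_1)$. By \eqref{eq:sigma} and \eqref{eq:minor},
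\[
\sigma=\pm\frac{\eta}{J_1},\qquad\text{where}\quad\eta=\bigwedge_{t\in T\setminus B_1}dt.
\]
So we need $v(\eta)\ge a$. As $\eta$ is regular, we may assume that $a>0$.

Fix $i$ with $2\le i\le r$. We claim that there are a regular function $g_i$ on $X_i$ and a coordinate $s_i$ of $X_i$ such that $h_i=\partial g_i/\partial s_i$ satisfies
\begin{equation}\label{eq:drop}
v(h_i)<\infty\qquad\text{and}\qquad v(g_i)\ge v(h_i)+\frac aD.
\end{equation}
By \eqref{eq:unit} there is a sequence $f_0=J_i,f_1,\dots,f_e$ with $e\le D$ and $f_e$ invertible, in which each term is a first partial derivative of the preceding one. The numbers $b_j=\min\{v(f_j),a\}$ go from $b_0=a$ to $b_e=0$ in at most $D$ steps, so $b_{j-1}-b_j\ge a/D$ for some $j$. Then $b_j<a$, which gives $v(f_j)=b_j$, while $v(f_{j-1})\ge b_{j-1}$. Thus $g_i=f_{j-1}$ and $h_i=f_j$ satisfy \eqref{eq:drop}.

The differential $dg_i$ involves only the differentials of the coordinates of $X_i$, and all of these occur in $\eta$. Replacing $ds_i$ by $dg_i$ in $\eta$ therefore multiplies $\eta$ by $h_i$. Making this replacement in each of the factors $X_2,\dots,X_r$ gives
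\[
h_2\cdots h_r\,\eta=\pm\,dg_2\wedge\dots\wedge dg_r\wedge\theta,
\]
where $\theta$ is the wedge product of the remaining differentials in $\eta$. By Lemma \ref{lem:log}, by \eqref{eq:drop}, and since $r-1>D$,
\[
v(\eta)\ \ge\ \sum_{i=2}^r\bigl(v(g_i)-v(h_i)\bigr)-1\ \ge\ \frac{r-1}{D}\,a-1\ >\ a-1.
\]
Orders along $E$ are integers, so $v(\eta)\ge a$. This proves Theorem \ref{thm:effective}, and with it Theorem \ref{thm:main}. \qed

\section{Families of morphisms and other algebraic groups}\label{sec:uniform}

\subsection{Proof of Theorem \ref{thm:family}}

By Theorem \ref{thm:effective}, it suffices to show that $Y'$ is constructible and that $\delta(\widetilde\varphi_y)$ is bounded for $y\in Y'$. By Noetherian induction, it is enough to do so over some nonempty open subset of $Y$. We may thus assume that $Y$ is integral and, by generic flatness, that $\widetilde X\to Y$ is flat. A fiber $\widetilde X_y$ is then smooth if and only if it misses the closed set $\Sigma$ on which $\widetilde X\to Y$ fails to be smooth.

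Cover $\widetilde X\setminus\Sigma$ by finitely many affine open sets with coordinates relative to $Y$. On each of them, form the ideals $I_s$ from the proof of Lemma \ref{lem:delta}, using the relative differential of $\widetilde\varphi$ and the relative partial derivatives. These restrict to the corresponding ideals on every fiber. Choose $D$ at which all these finitely many chains have stabilized, and let $\Sigma'$ be the union of the zero sets of the ideals $I_D$.

At a geometric point of $\widetilde X_y\setminus\Sigma$, the Jacobian ideal of $\widetilde\varphi_y$ has infinite order if the point lies in $\Sigma'$, and order at most $D$ otherwise. By Lemma \ref{lem:delta}, $Y\setminus Y'$ is the image of $\Sigma\cup\Sigma'$, which is constructible by Chevalley's theorem. Also $\delta(\widetilde\varphi_y)\le D$ for all $y\in Y'$. \qed

\medskip
The statement on morphisms of bounded complexity \cite[Corollary 1.11]{GH19} is the case in which $Y$ parametrizes the coefficients of the defining polynomials.

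\subsection{Algebraic groups}

Replace $V$ by a connected algebraic $K$-group $G$ of dimension $m$, and addition by the group law. Compute the Jacobian matrix of a morphism to $G$ in a left invariant frame. Lemma \ref{lem:delta} is unaffected, and the proof of Theorem \ref{thm:effective} needs only the following change in Subsection \ref{subsec:local}.

Choose an open neighborhood $G_0$ of $\Phi(x)$ with coordinates $y_1,\dots,y_m$ whose only common zero is $\Phi(x)$. Replace $W$ by $\Phi^{-1}(G_0)$, so that $Z$ is defined by the functions $F_j=y_j\circ\Phi$. When the other variables are fixed, $\Phi$ is $\varphi_i$ followed by a left and a right translation. Hence the block of $(\partial F_j/\partial t)$ belonging to $X_i$ is the Jacobian matrix of $\varphi_i$, multiplied on the left by an invertible matrix of regular functions. So \eqref{eq:minor} holds up to a unit, which changes neither zero sets nor orders along $E$.

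The renumbering of factors in Section \ref{sec:proof} was only notational, and the rest of the proof applies as written. In particular, all sufficiently high convolution powers of a strongly dominant morphism from a smooth variety to $G$ are (FRS), which is \cite[Theorem A]{GH21}.

\end{document}
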